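\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Three-dimensional black holes with arbitrary charges in compactified
higher-dimensional gravity: classification, uniqueness and interior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Einstein gravity with a Maxwell field and an $N$-form flux in $(2+N+1)$
dimensions, $N\ge2$. All static warped products of a circularly symmetric three-dimensional
spacetime and a maximally symmetric space that have a non-degenerate horizon are determined,
for arbitrary values of both charges. They are given by a series which converges on the whole
exterior. They include electrically charged black holes asymptotic to $AdS_3\times S^N$,
exactly one for each temperature. The asymptotically flat black holes are proved to be
uniquely fixed by their mass and charges, and the proof applies to any number of dilatons and
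gauge fields with arbitrary exponential couplings. An electrically charged black hole of the
model has an inner horizon only if the radius of the circle is constant.
\end{abstract}

\bigskip

The black hole of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{BTZ} has many relatives in
three-dimensional dilaton gravity, among them the solutions of Chan and Mann \cite{CM}. Maki
and Shiraishi \cite{MS} took the dilaton to be the size of an $N$-dimensional internal space
carrying a flux. Using a power-law ansatz, they found six families of static solutions. In
each family either the electric charge or the flux vanishes, or the two are tuned so that the
circle has constant radius. In particular their BTZ solution is electrically neutral. They
left the structure behind the horizon as an open problem.

After reduction on the circle, their model is an Einstein--Maxwell--dilaton theory with two
gauge fields. Black holes of such theories are known in closed form for a single charge
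\cite{GM} and for couplings that lead to an integrable Toda system \cite{IM,Toda}. The present
couplings are not of this kind. For general couplings there are numerical solutions
\cite{PTW,ABDI}. Ivashchuk and Melnikov \cite{IM} conjectured that an asymptotically flat
black hole is fixed by its charges and its non-extremality parameter (see also \cite{ABDI}).
Lu, Yang and L\"u \cite{LYL} conjectured that it is fixed by its charges and its mass, and
called this a weak no-hair theorem. Wu and L\"u \cite{WL} recently derived thermodynamic
identities in support of it, taking the black holes to form a smooth family labelled by the
charges, the moduli and the non-extremality parameter. Zhou \cite{Zhou} has constructed the
extremal mass function for two charges. We know of no proof of existence or uniqueness away
from extremality for general couplings.

In this paper we drop the power-law ansatz and classify all solutions of the model of
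\cite{MS} that have a non-degenerate horizon, with no assumption on the charges or on the
behaviour at large distance. The classification contains the electrically charged version of
the BTZ solution. In the asymptotically flat case we prove existence together with both of the
uniqueness statements above, for any number of dilatons and gauge fields. We then follow the
black holes through the horizon and find how their interiors end.

\bigskip

The action is that of \cite{MS},
\begin{equation}
S=\int d^{N+3}x\sqrt{-g}\left[\frac{R}{2\kappa^2}-\frac14F^2-\frac1{2N}F_{(N)}^2\right],
\end{equation}
where $F$ is a Maxwell field and $F_{(N)}$ is an $N$-form field strength. We take $N\ge2$ and
write $n=N-1$ throughout. The metric is
\begin{equation}
ds^2=-e^{2a}dt^2+d\rho^2+e^{2c}d\theta^2+e^{2b}d\Sigma^2 ,
\label{ansatz}
\end{equation}
where $a,b,c$ depend on $\rho$, the angle $\theta$ has period $2\pi$, and $d\Sigma^2$ is an
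$N$-dimensional metric of constant curvature $k=1,0$ or $-1$. For $k=1$ we take the unit
sphere. The gauge field equations are solved by a radial electric field of strength
$Qe^{-c-Nb}$ and by the Freund--Rubin flux $F_{(N)}=q\,{\rm vol}_\Sigma$ \cite{FR}. We put
\begin{gather}
P^2=(N-1)!\,q^2,\qquad V=a+c+Nb,\qquad w=V-b,\\
f_1=\kappa^2Q^2e^{2a},\qquad f_2=\kappa^2P^2e^{2a+2c}.
\end{gather}

Define a radial coordinate $u$ by $d\rho=e^Vdu$, and denote $d/du$ by a dot. The eigenvalues
of the Ricci tensor along $t$, $\theta$ and $\Sigma$ are $-e^{-2V}\ddot a$, $-e^{-2V}\ddot c$
and $nke^{-2b}-e^{-2V}\ddot b$. Einstein's equations become
\begin{gather}
\ddot a=\frac{Nf_1+nf_2}{N+1},\qquad
\ddot c=\frac{nf_2-f_1}{N+1},\qquad
\ddot b=nke^{2w}-\frac{f_1+2f_2}{N+1},
\label{eom}\\
\dot V^2-\dot a^2-\dot c^2-N\dot b^2=Nnke^{2w}-f_1-f_2 .
\label{con}
\end{gather}
The difference of the two sides of (\ref{con}) is constant by virtue of (\ref{eom}).

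We say that $\rho=0$ is a non-degenerate horizon if $e^a/\rho$, $b$ and $c$ are smooth even
functions of $\rho$ and $e^a/\rho\to2\pi T>0$. Let $R_H$ and $L_H$ be the values of $e^c$ and
$e^b$ there, and let $\mu=2\pi TR_HL_H^N$. At the horizon $u\to-\infty$, $\dot a\to\mu$,
$\dot b\to0$ and $\dot c\to0$, while $a-\mu u$ has a finite limit. The constraint (\ref{con})
then holds automatically. Equations (\ref{eom}) give $\ddot w=n^2ke^{2w}$, so that with a
suitable origin of $u$
\begin{equation}
e^{2w}=\frac{4\mu^2z}{n^2(1-kz)^2},\qquad z=e^{2\mu u}.
\label{w}
\end{equation}

Let $y_1$ and $y_2$ be $2a-2\mu u$ and $2a+2c-2\mu u$, shifted by constants so as to vanish at
$z=0$. Then $f_i=4\mu^2\epsilon_ize^{y_i}$, where
\begin{equation}
\epsilon_1=\frac{\kappa^2Q^2}{n^2R_H^2L_H^{2n}},\qquad
\epsilon_2=\frac{\kappa^2P^2}{n^2L_H^{2n}},\qquad
\lambda\equiv\frac{\epsilon_1}{\epsilon_2}=\frac{Q^2}{P^2R_H^2}.
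\label{eps}
\end{equation}
The metric takes the form
\begin{align}
ds^2={}&-Cze^{y_1}dt^2+R_H^2e^{y_2-y_1}d\theta^2\nonumber\\
&+L_H^2\left[\frac{e^{-y_2}}{(1-kz)^2}\right]^{1/n}
\left[\frac{dz^2}{n^2z(1-kz)^2}+d\Sigma^2\right],
\label{metric}
\end{align}
where the constant $C>0$ fixes the unit of time. With a prime for $d/dz$, the remaining
equations are
\begin{equation}
(zy_i')'=\sum_jK_{ij}\epsilon_je^{y_j},\qquad
K=\frac2{N+1}\begin{pmatrix}N&n\\ n&2n\end{pmatrix}.
\label{ode}
\end{equation}
The matrix $K$ is positive definite. Its off-diagonal entries are positive, unlike those of a
Cartan matrix, and this sign will take the place of integrability.

Since $y_i$ and $zy_i'$ vanish at the horizon, (\ref{ode}) is equivalent to
\begin{equation}
y_i(z)=z\sum_jK_{ij}\epsilon_j\int_0^1\ln(1/s)\,e^{y_j(sz)}ds .
\label{int}
\end{equation}
For small $|z|$ the right-hand side is a contraction, both on continuous and on holomorphic
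functions bounded by one. Hence there is exactly one solution, and it is analytic at $z=0$.
Conversely, this solution makes $z=0$ a non-degenerate horizon of (\ref{metric}). Writing
$y_i=\sum_{l\ge1}A_{i,l}z^l$ and $e^{y_i}=\sum_{l\ge0}B_{i,l}z^l$, we find
\begin{equation}
A_{i,l}=\frac1{l^2}\sum_jK_{ij}\epsilon_jB_{j,l-1},\qquad
B_{i,l}=\frac1l\sum_{m=1}^lmA_{i,m}B_{i,l-m},\qquad B_{i,0}=1 .
\label{rec}
\end{equation}
Each $A_{i,l}$ is a homogeneous polynomial of degree $l$ in $\epsilon_1,\epsilon_2$ with
non-negative coefficients, and $\frac12A_{2,l}\le A_{1,l}\le\frac NnA_{2,l}$. The two series
therefore have the same radius of convergence $z_*=1/\Lambda$, where
\begin{equation}
\Lambda(\epsilon_1,\epsilon_2)=\limsup_{l\to\infty}\,(A_{1,l})^{1/l}.
\label{Lam}
\end{equation}

The function $-2\ln(1-\beta z)$ solves $(zy')'=2\beta e^y$. Let $\beta_-$ and $\beta_+$ be the
smaller and the larger of the two numbers $\frac12\sum_jK_{ij}\epsilon_j$. Induction in
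(\ref{rec}) gives $2\beta_-^l/l\le A_{i,l}\le2\beta_+^l/l$, and so
$\beta_-\le\Lambda\le\beta_+$. Thus $z_*$ is finite unless $Q=q=0$. By Pringsheim's theorem, a
power series with non-negative coefficients is singular at the positive point of its circle of
convergence. If the increasing functions $y_i$ stayed bounded as $z\to z_*$, equation
(\ref{ode}) would continue them analytically past that point. Therefore \emph{the series
converges on the whole interval $0\le z<z_*$ on which the solution exists, and both $y_i$ tend
to $+\infty$ at a finite $z_*$.}

By (\ref{Lam}), $\Lambda$ is homogeneous of degree one. For positive $\epsilon_i$, $\ln\Lambda$
is a convex function of $(\ln\epsilon_1,\ln\epsilon_2)$, because each $\ln A_{1,l}$ is; in
particular $\Lambda$ is continuous there. The series reduces to a logarithm on three rays:
\begin{equation}
\Lambda(\epsilon_1,0)=\frac{N\epsilon_1}{N+1},\qquad
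\Lambda(0,\epsilon_2)=\frac{2n\epsilon_2}{N+1},\qquad
\Lambda(\epsilon_1,\epsilon_1/n)=\epsilon_1 .
\label{rays}
\end{equation}
All the solutions with a horizon found in \cite{MS} lie on these rays.

We need two more properties of (\ref{ode}). In deriving them we set $2\mu=1$, which is only a
rescaling of $u$ and $f_i$. Then $z=e^u$ and $\ddot y=Kf$.

The first property is a comparison principle. For positive $\epsilon_i$, the functions
$x_i=\ln f_i$ obey the autonomous system $\ddot x_i=\sum_jK_{ij}e^{x_j}$. For two different
solutions, with inequalities understood in both components,
\begin{equation}
\tilde x\ge x\ \mbox{ and }\ \dot{\tilde x}\ge\dot x\ \mbox{ at some }u
\quad\Longrightarrow\quad\tilde\Lambda>\Lambda .
\label{comp}
\end{equation}
Indeed, $\delta=\tilde x-x$ obeys a linear system $\ddot\delta=G(u)\delta$ in which all entries
of $G$ are positive. Picard iteration shows that $\delta$ and $\dot\delta$ are strictly
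positive at every later $u$. The strict inequalities at one such point survive if $x(u)$ is
replaced by the solution $x(u+s)$ with small $s>0$. They then persist, so $\tilde x$ blows up
no later than $u=\ln z_*-s$. This proves (\ref{comp}).

The second property describes the blow-up. Let $\tau=\ln(z_*/z)$. Put $(i,j)=(1,2)$ if
$\epsilon_1<n\epsilon_2$ and $(i,j)=(2,1)$ if $\epsilon_1>n\epsilon_2$. Let
$\sigma=K_{12}/K_{jj}$, which equals $1/2$ or $n/N$ respectively. Then as $\tau\to0$
\begin{equation}
f_j\sim\frac2{K_{jj}\tau^2},\qquad \dot y_j\sim\frac2\tau,\qquad
\dot y_i\sim\frac{2\sigma}\tau,\qquad y_i-\sigma y_j\to\mbox{const}.
\label{blow}
\end{equation}
To see this, note that
\begin{equation}
\ddot y_1-\ddot y_2=\frac2{N+1}(f_1-nf_2),\qquad \frac{f_1}{f_2}=\lambda e^{y_1-y_2}.
\end{equation}
Thus $f_1-nf_2$ keeps its initial sign, and $f_1/f_2$ moves away from $n$. It follows that
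$\ddot y_j-\ddot y_i$ is at least a positive constant times $\ddot y_j$. Integrating twice from
the horizon gives $y_j-y_i\to\infty$, so $f_i/f_j\to0$. Hence $\ddot y_j\sim K_{jj}f_j$.
Multiplying by $\dot y_j$ and integrating gives $\dot y_j^2\sim2K_{jj}f_j$, and one more
integration gives the first two relations in (\ref{blow}). The third follows from
$\ddot y_i\sim K_{12}f_j$, and it implies $e^{y_i}=\tau^{-2\sigma+o(1)}$. Finally
\begin{equation}
\ddot y_i-\sigma\ddot y_j=\frac{\det K}{K_{jj}}f_i ,
\label{sub}
\end{equation}
and the right-hand side can be integrated twice up to $\tau=0$ because $\sigma<1$.

The geometry outside the horizon is now decided by $k$, $\Lambda$ and the sign of
$\epsilon_1-n\epsilon_2$. The following four cases exhaust all possibilities.

\medskip
$\bullet$ Case (A). $k\le0$, or $k=1$ and $\Lambda>1$. \emph{The static region ends in a naked
singularity, except for the flat solution with $k=Q=q=0$.}

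Suppose that at least one charge is non-zero. At $z=z_*$ the function $w$ is finite, and
$e^b\to0$ by (\ref{metric}). This end is at finite distance, and $g_{tt}$ has no zero in
$0<z<z_*$. The Ricci eigenvalue $-e^{-2w-2b}(Nf_1+nf_2)/(N+1)$ diverges there.

If $Q=q=0$, then $y_i=0$. For $k=0$ the metric is flat. For $k=-1$ we have $e^b\to0$ as
$z\to\infty$, at finite distance, and the sectional curvature $-e^{-2b}-(db/d\rho)^2$ of the
internal planes diverges.

The singularities of solutions (iv) and (v) of \cite{MS} are therefore unavoidable. Black holes
require an internal space of positive curvature.

\medskip
$\bullet$ Case (B). $k=1$, $\Lambda=1$ and $\epsilon_1<n\epsilon_2$. Here $z_*=1$ and
$\tau\sim1-z$. From (\ref{metric}) and (\ref{blow}) we obtain $e^b\to L_0$, $db/d\rho\to0$ and
$da/d\rho,\,dc/d\rho\to1/\ell$, where
\begin{equation}
L_0^{2n}=\frac{2\kappa^2P^2}{N^2-1},\qquad \ell=\frac{2L_0}{n}.
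\end{equation}
Since $\det K=K_{22}$, equation (\ref{sub}) gives
\begin{equation}
\gamma\equiv\lim_{z\to1}\left(y_1-\tfrac12y_2\right)
=\int_0^1\ln(1/z)\,\epsilon_1e^{y_1}dz<\infty .
\label{gam}
\end{equation}
We normalize the time by $C=R_H^2e^{-2\gamma}/\ell^2$ and use $r=e^c$ as the radial coordinate.
Up to a factor $1+o(1)$ in each term, the metric as $r\to\infty$ is
\begin{equation}
ds^2=-\frac{r^2}{\ell^2}dt^2+\frac{\ell^2}{r^2}dr^2+r^2d\theta^2+L_0^2d\Sigma^2 ,
\end{equation}
which is the asymptotic form of $AdS_3\times S^N$. The temperature is
\begin{equation}
T=\frac{n\sqrt C}{4\pi L_H}=\frac{R_H}{2\pi\ell^2}\,\frac{L_0}{L_H}\,e^{-\gamma}.
\label{T}
\end{equation}
For $Q=0$ we recover the neutral BTZ solution (i) of \cite{MS}. For $Q\ne0$ the result is as
follows.

\emph{For given non-zero $Q$ and $q$ there is exactly one black hole asymptotic to
$AdS_3\times S^N$ for each horizon radius $R_H>|Q|/(\sqrt n\,|P|)$, and none for other radii.
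Over this range the temperature increases strictly from $0$ to $\infty$, and the entropy is a
non-decreasing function of the temperature.}

The bound on $R_H$ is the condition $\lambda<n$. By homogeneity, the condition $\Lambda=1$
fixes the internal radius at the horizon to be
\begin{equation}
L_H^{2n}=\frac{\kappa^2}{n^2}\,\Lambda(Q^2/R_H^2,P^2).
\label{LH}
\end{equation}
No other case has these asymptotics, so this proves the first statement.

For the temperature, take two solutions with $\Lambda=\tilde\Lambda=1$ and
$0<\lambda<\tilde\lambda$. We claim that
\begin{equation}
\tilde\epsilon_1e^{\tilde y_1}>\epsilon_1e^{y_1},\qquad
\tilde\epsilon_2e^{\tilde y_2}<\epsilon_2e^{y_2}\qquad(0\le z<1).
\label{order}
\end{equation}
If $\tilde\epsilon$ and $\epsilon$ were ordered in the same way in both components, so would be
all the coefficients (\ref{rec}), and (\ref{comp}) would give $\tilde\Lambda\ne\Lambda$. Hence
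(\ref{order}) holds at $z=0$. Suppose that it first fails at $u=u_0$. The integrals
\begin{equation}
\nu_1=\int_{-\infty}^{u_0}(\tilde f_1-f_1)du,\qquad
\nu_2=\int_{-\infty}^{u_0}(f_2-\tilde f_2)du
\end{equation}
are positive. At $u_0$ the difference $\delta=\tilde x-x$ satisfies $\delta_1\ge0\ge\delta_2$
and $\dot\delta=K(\nu_1,-\nu_2)^T$. Since $K$ is positive definite,
$\nu_1\dot\delta_1>\nu_2\dot\delta_2$. If $\delta_1(u_0)=0$, then $\dot\delta_1\le0$, so
$\dot\delta_2<0$ and (\ref{comp}) gives $\tilde\Lambda<\Lambda$. If $\delta_2(u_0)=0$, then
$\dot\delta_2\ge0$, so $\dot\delta_1>0$ and (\ref{comp}) gives $\tilde\Lambda>\Lambda$. Both
are contradictions, and (\ref{order}) follows.

By (\ref{eps}), (\ref{gam}) and (\ref{order}), both $L_H$ and $\gamma$ decrease as $R_H$
increases. Hence $T/R_H$ is strictly increasing, and $T\to\infty$ as $R_H\to\infty$. The
integrand of (\ref{gam}) is continuous and monotonic in $\lambda$, so $T$ is continuous by
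dominated convergence. As $\lambda\to n$, the radii $R_H$ and $L_H$ have positive limits and
$\epsilon_1e^{y_1}\to(1-z)^{-2}$. Then $\gamma\to\infty$ by monotone convergence, and $T\to0$.

For the entropy, put $h=(ny_1+y_2)/N$ and $\beta=(n\epsilon_1^n\epsilon_2)^{1/N}$. The
inequality of the arithmetic and geometric means gives
\begin{equation}
(zh')'=\frac{2n}N\left(\epsilon_1e^{y_1}+\epsilon_2e^{y_2}\right)\ge2\beta e^h .
\end{equation}
Iterating the integrated form of this inequality gives $h\ge-2\ln(1-\beta z)$. Thus
$\beta\le\Lambda$, with equality at $\lambda=n$ by (\ref{rays}). On the curve $\Lambda=1$, the
function $\ln(\epsilon_1^n\epsilon_2)=n\ln\lambda-N\ln\Lambda(\lambda,1)$ is therefore maximal
at $\lambda=n$. It is concave in $\ln\lambda$, and so it is non-decreasing for $\lambda<n$. At
fixed charges the horizon area is proportional to
$R_HL_H^N\propto(\epsilon_1^n\epsilon_2)^{-1/(2n)}$, which completes the proof.

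\medskip
$\bullet$ Case (C). $k=1$, $\Lambda=1$ and $\epsilon_1\ge n\epsilon_2$. For given charges there
is again one solution for each allowed $R_H$, with $L_H$ fixed by (\ref{LH}). If
$\epsilon_1=n\epsilon_2$, then $y_i=-2\ln(1-z)$ and the spacetime is
$AdS_2\times S^1\times S^N$. If $\epsilon_1>n\epsilon_2$, equation (\ref{blow}) shows that the
internal radius $L=e^b$ grows like $\tau^{-1/(nN)}$. The end $z=1$ is at infinite distance, and
\begin{equation}
-g_{tt}\sim\mbox{const}\cdot L^{2nN},\qquad g_{\theta\theta}\sim\mbox{const}\cdot L^{-2n}.
\end{equation}
These are the asymptotics of solution (ii) of \cite{MS}, which has $q=0$. \emph{That black hole
therefore extends to non-zero flux, precisely in the range $nP^2R_H^2<Q^2$.}

\medskip
$\bullet$ Case (D). $k=1$ and $\Lambda<1$. The functions $y_i$ are analytic at $z=1$. There
$a$ and $c$ have finite limits, $e^b\to\infty$ and $de^b/d\rho\to1$. The spacetime approaches
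the product of $(N+2)$-dimensional Minkowski space and a circle of some radius $R_\infty$. We
now keep $\mu$ general and normalize the time by $a=0$ at infinity, which is $u=0$.

Introduce $X=(U,\chi)$ by
\begin{equation}
U=a+\frac{c-\ln R_\infty}N,\qquad \chi=\frac{\sqrt{N^2-1}}N\,(c-\ln R_\infty),
\end{equation}
and let ${\bf e}$ be the unit vector in the $U$ direction. By (\ref{eom}) and (\ref{w}), the
black holes of this case correspond one to one to the solutions on $u\le0$ of
\begin{equation}
\ddot X=\nabla{\cal V}(X),\qquad X(0)=0,\qquad
X-\mu u\,{\bf e}\ \mbox{ converges as }u\to-\infty,
\label{bvp}
\end{equation}
with $\mu>0$ and
\begin{equation}
{\cal V}=\sum_iC_i\,e^{2U+2\alpha_i\cdot\chi}.
\label{pot}
\end{equation}
In our model
\begin{equation}
(C_1,C_2)=\frac{n\kappa^2}{2N}\,(Q^2,P^2R_\infty^2),\qquad
(\alpha_1,\alpha_2)=\frac{(-1,n)}{\sqrt{N^2-1}} .
\end{equation}
The $(N+2)$-dimensional Einstein-frame metric is
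\begin{equation}
-e^{2U}dt^2+e^{2(w-U)/n}\left(e^{2w}du^2+d\Sigma^2\right).
\label{EF}
\end{equation}
With $\Omega_N$ the volume of the unit sphere, its ADM mass is
\begin{equation}
M=\frac{2\pi R_\infty N\Omega_N}{n\kappa^2}\,{\cal M},\qquad{\cal M}=\dot U(0).
\end{equation}

Equations (\ref{bvp}), (\ref{pot}) and (\ref{EF}) are also the standard radial reduction for
the static, spherically symmetric, asymptotically flat black holes of Einstein gravity with
any number of massless dilatons and exponentially coupled Maxwell fields \cite{FGK,WL}. There
$\chi$ is the vector of dilatons measured from their asymptotic values, the $\alpha_i$ are the
coupling vectors, and $C_i$ is proportional to the square of the $i$th charge. We therefore
allow any finite set of vectors $\alpha_i$ and any $C_i\ge0$. The neutral case has
$X=\mu u\,{\bf e}$ and ${\cal M}=\mu$, so we assume ${\cal V}_0\equiv\sum_iC_i>0$. Let $H$ be
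the Hilbert space of vector functions $Y$ on $u\le0$ with $Y(0)=0$ and
$\|Y\|^2=\int|\dot Y|^2du<\infty$. All integrals in this case run over $u\le0$.

\emph{For each $\mu>0$ the problem (\ref{bvp}) has exactly one solution. It depends smoothly
on $\mu$ and the $C_i$, and at fixed $C_i$}
\begin{equation}
\frac{d{\cal M}}{d\mu}\ge\frac\mu{\cal M}>0 .
\label{mono}
\end{equation}
\emph{For given charges and asymptotic moduli there is exactly one black hole with a
non-degenerate horizon for each ${\cal M}>{\cal M}_0$, and none for ${\cal M}\le{\cal M}_0$,
where}
\begin{equation}
{\cal M}_0=\inf_{Y\in H}\int\left[\tfrac12|\dot Y|^2+{\cal V}(Y)\right]du .
\label{M0}
\end{equation}

To prove this, write $X=\mu u\,{\bf e}+Y$ and consider
\begin{equation}
I(\mu,Y)=\int\left[\tfrac12|\dot Y|^2+{\cal V}(\mu u\,{\bf e}+Y)\right]du .
\end{equation}
For $Y\in H$ we have $|Y(u)|\le\|Y\|\,|u|^{1/2}$. The potential term and all its derivatives
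with respect to $\mu$, $C_i$ and $Y$ thus decay exponentially, locally uniformly in these
variables, so $I$ is smooth. Since ${\cal V}$ is convex, the Hessian of $I$ in $Y$ is at least
the identity. Hence $I$ has exactly one critical point, which is its minimum, and the implicit
function theorem shows that it depends smoothly on the parameters. At the minimum
$\ddot Y=\nabla{\cal V}$ decays exponentially. As $\dot Y$ is square integrable, it also decays
exponentially, and (\ref{bvp}) holds. Conversely, for any solution of (\ref{bvp}) both
$\ddot Y$ and $\dot Y$ decay exponentially, so $Y$ is a critical point in $H$. This gives
existence and uniqueness at fixed $\mu$.

Let $W(\mu)$ be the minimum of $I$, and denote $\mu$-derivatives by subscripts. The solution
satisfies
\begin{equation}
\ddot U=2{\cal V},\qquad |\dot X|^2=\mu^2+2{\cal V}.
\label{en}
\end{equation}
In particular $\dot U$ increases from $\mu$ to ${\cal M}$. We have
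$W_\mu=\int2u{\cal V}\,du=-\int(\dot U-\mu)du$ and
$\frac12|\dot Y|^2={\cal V}-\mu(\dot U-\mu)$. Together these give
\begin{equation}
{\cal M}=\mu+W-\mu W_\mu,\qquad \frac{d{\cal M}}{d\mu}=1-\mu W_{\mu\mu}.
\label{leg}
\end{equation}
For any $\eta\in H$ we have $W(\mu+s)\le I(\mu+s,Y+s\eta)$, with equality at $s=0$. With
$\xi=u\,{\bf e}+\eta$, it follows that
\begin{equation}
W_{\mu\mu}\le\int\left[|\dot\xi-{\bf e}|^2+\xi\cdot(\nabla^2{\cal V})\,\xi\right]du ,
\label{second}
\end{equation}
where $\nabla^2{\cal V}$ is the Hessian matrix. We choose
\begin{equation}
\xi=\varphi\dot X,\qquad \varphi(0)=0,\qquad \dot\varphi=\frac{\mu}{|\dot X|^2}.
\end{equation}
This is admissible because $\dot\xi-{\bf e}$ decays exponentially. Since
$(\nabla^2{\cal V})\dot X=\dddot X$, the integrand of (\ref{second}) equals
\begin{equation}
\dot\varphi^2|\dot X|^2-2\mu\dot\varphi+1
+\frac d{du}\left[\varphi^2\dot X\cdot\ddot X-2\varphi(\dot U-\mu)\right].
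\end{equation}
The bracket vanishes at both ends. Using (\ref{en}), we obtain
\begin{equation}
W_{\mu\mu}\le\int\left(1-\frac{\mu^2}{|\dot X|^2}\right)du
=\int\frac{\ddot U}{|\dot X|^2}du\le\int\frac{\ddot U}{\dot U^2}du
=\frac1\mu-\frac1{\cal M}.
\end{equation}
With (\ref{leg}) this is (\ref{mono}). The inequality is sharp, since the
Reissner--Nordstr\"om solution has ${\cal M}^2=\mu^2+2{\cal V}_0$.

It remains to find the range of ${\cal M}$. It is unbounded above because ${\cal M}\ge\mu$. The
number ${\cal M}_0$ is finite, as the trial function $Y=-\ln(1-u)\,{\bf e}$ shows. The function
$W$ is non-increasing and $W\le{\cal M}_0$, so the minimizers stay bounded in $H$ as $\mu\to0$.
A subsequence converges weakly in $H$, and hence pointwise. Weak lower semicontinuity of the
norm and Fatou's lemma then give $W\to{\cal M}_0$. Moreover $W$ is convex, because $I$ is
jointly convex, so $0\le-\mu W_\mu\le2[W(\mu/2)-W(\mu)]\to0$. By (\ref{leg}),
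${\cal M}\to{\cal M}_0$ as $\mu\to0$, and the proof is complete.

The threshold obeys explicit bounds. With $\bar\alpha=\sum_iC_i\alpha_i/{\cal V}_0$,
\begin{equation}
\frac{2{\cal V}_0}{1+|\bar\alpha|^2}\le{\cal M}_0^2\le2{\cal V}_0 .
\end{equation}
The upper bound is (\ref{en}) at $u=0$. For the lower bound put $\psi=(1,\bar\alpha)\cdot Y$.
Convexity of the exponential gives ${\cal V}\ge{\cal V}_0e^{2\psi}$, so the integrand of
(\ref{M0}) is at least $[2{\cal V}_0/(1+|\bar\alpha|^2)]^{1/2}\,de^\psi/du$. If the integral is
finite, $e^\psi\to0$ along a sequence $u\to-\infty$, and the bound follows.

The scalar charges $\dot\chi(0)$ are thus single-valued functions of the mass and the gauge
charges. This is the weak no-hair conjecture of \cite{LYL} for these theories. Uniqueness at
fixed $\mu$ also proves the hypothesis of \cite{IM}. The radial equations there have the form
$\ddot x_i=\sum_jK_{ij}e^{x_j}$ with a positive-definite matrix of arbitrary size, and every
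such matrix is a positive multiple of the Gram matrix of some vectors $(1,\alpha_i)$.

\bigskip

We return to the model of \cite{MS} and pass through the horizon. The metric (\ref{metric})
extends analytically to $z<0$ in the usual Kruskal coordinates. The following statement covers
Cases (B), (C) and (D) together.

\emph{Let $k=1$ and $Q\ne0$. If $Q^2=nP^2R_H^2$, the circle has constant radius and there is a
regular inner horizon. In every other case the interior ends, after a finite proper time, in a
spacelike curvature singularity of Kasner type. For $q\neq0$ the Kasner exponents depend only
on $\lambda$, and they determine $\lambda$.}

Put $z=-e^u$, $f_i=\epsilon_i|z|e^{y_i}$ and $m_i=\int_{-\infty}^uf_i\,du$. Equation
(\ref{ode}) becomes
\begin{equation}
\dot y=-Km,\qquad \dot f_i=f_i\,[1-(Km)_i].
\label{in}
\end{equation}
Since $y_i\le0$, the solution exists for all $u$. A common rescaling of the $\epsilon_i$ only
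translates $u$. Both $m_i$ stay bounded, for otherwise both $\dot y_i$ would tend to $-\infty$
and the $f_i$ would be integrable after all. If $\epsilon_i>0$, the decreasing function
$1-(Km)_i$ has a negative limit, since $f_i$ is integrable. Hence the $f_i$ decay
exponentially as $u\to\infty$.

Now let $e^{2a}=|g_{tt}|$. By (\ref{metric}),
\begin{equation}
2\dot a=1-(Km)_1,\qquad \dot c=\frac{m_1-nm_2}{N+1},\qquad \dot w\to-\frac12 ,
\label{rates}
\end{equation}
so $\dot a$, $\dot b$ and $\dot c$ converge exponentially fast. In the limit the continued
constraint (\ref{con}) reads $\dot V^2=\dot a^2+\dot c^2+N\dot b^2$. Together with
$\dot V-\dot b=-\frac12$, this forces $\dot V<0$. The element of proper time is a constant
times $e^Vdu$, so $u=\infty$ is reached in finite proper time. The limits $p_t$, $p_\theta$,
$p_\Sigma$ of $\dot a/\dot V$, $\dot c/\dot V$, $\dot b/\dot V$ satisfy the Kasner relations
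\begin{equation}
p_t+p_\theta+Np_\Sigma=p_t^2+p_\theta^2+Np_\Sigma^2=1 .
\end{equation}

Let $s$ be the proper time that remains. The plane spanned by $\partial_s$ and a direction with
exponent $p$ has sectional curvature $[p(p-1)+o(1)]/s^2$. For these metrics the Kretschmann
scalar is a sum of squares of sectional curvatures, so it diverges unless every exponent is $0$
or $1$. For $Q\ne0$ the limit of $\dot a$ is negative and $p_t>0$. The only possible exception
is therefore $(p_t,p_\theta,p_\Sigma)=(1,0,0)$.

This exception occurs for $\lambda=n$. Then $y_1=y_2=-2\ln(1-\epsilon_1z)$, and in the
coordinate $1/z$ the metric has the form (\ref{metric}) again, so $z=-\infty$ is a regular
horizon. For $\epsilon_1<1$ this is solution (iii) of \cite{MS}, the product of a
Reissner--Nordstr\"om black hole and a circle. The exception does not occur for $q=0$, because
then $m_2=0$ and $\dot c$ has a positive limit.

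For $0<\lambda<\infty$, the exponents determine $m(\infty)$ through (\ref{rates}). It therefore
suffices to show that $m(\infty)$ determines $\lambda$. This is a case of a uniqueness theorem
of Lin and Zhang for Liouville systems \cite{LZ}, and for two components it has a short direct
proof. Regard $m_2$ as a function of $m_1$. Its graph leaves the origin with slope $1/\lambda$
and has slope $f_2/f_1$ thereafter. With $J=\int_0^{m_1}m_2\,dm_1$, integration of (\ref{in})
gives
\begin{align}
f_1&=m_1-\tfrac12K_{11}m_1^2-K_{12}J,\nonumber\\
f_2&=m_2-\tfrac12K_{22}m_2^2-K_{12}(m_1m_2-J).
\label{area}
\end{align}
Suppose that the graphs for two values of $\lambda$ have the same endpoint, and consider the
first point after the origin at which they meet. The upper graph has the larger $J$ there. By
(\ref{area}) it has strictly smaller $f_1$ and strictly larger $f_2$. If the meeting point is
the endpoint, this is impossible because all the $f_i$ vanish there. Otherwise the upper graph
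has the larger slope at the meeting point, which is impossible for a graph arriving from above.
This proves the statement.

In particular, none of the charged black holes of Case (B) has an inner horizon, however small
$Q$ may be. The charged BTZ black hole of three-dimensional Einstein--Maxwell theory \cite{BTZ}
does have one, so freezing the size of the internal space gives the wrong causal structure. For
$N=2$ the radial equations are those of the four-dimensional dilaton dyon with coupling
$1/\sqrt3$, and our result agrees with the pattern found numerically in \cite{PTW}.

\bigskip

To summarize, every solution of the form (\ref{ansatz}) with a non-degenerate horizon is given
by (\ref{metric}) and (\ref{rec}). Black holes occur only for $k=1$, and they fill the region
$\Lambda\le1$ of the $(\epsilon_1,\epsilon_2)$ quadrant. Those with $\Lambda<1$ are
asymptotically flat and are labelled uniquely by $M$, $Q$, $q$ and $R_\infty$. The curve
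$\Lambda=1$ consists of an arc of BTZ-like black holes and an arc with power-law asymptotics,
joined at $AdS_2\times S^1\times S^N$. The black holes of \cite{MS} are the two ends of this
curve and the segment $\epsilon_1=n\epsilon_2$. Among the electrically charged black holes,
only those on that segment have an inner horizon.

We have assumed the symmetry of (\ref{ansatz}) and have not treated degenerate horizons, for
which see \cite{Zhou}. Solutions that depend on $\theta$ lie outside the classification, and
the classical stability of the black holes with both charges remains open.

\end{document}
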